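\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title[Inflated Chern classes of extraspecial $p$--groups]
{Moore determinants and inflated Chern classes\\
of extraspecial $p$--groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $P$ the extraspecial group of order $p^{2n+1}$
and exponent $p$. A faithful irreducible representation of $P$ has Chern
classes $\ka_{n,0},\dots,\ka_{n,n-1}$ (up to sign) which restrict to Dickson
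invariants on the maximal elementary abelian subgroups. Minh proved that,
modulo nilradical, $\prod_i\ka_{n,i}^{r_i}$ is inflated from $P/Z(P)$ exactly
when $r_0\ge2$ or $p$ divides every $r_i$. We give a short proof, with no
transfers and no induction on $n$. The classes with $r_0\ge2$ are written down
by means of one determinant, and the converse is read off from one Taylor
coefficient. The proof applies to all polynomials in the $\ka_{n,i}$, and so it
also yields the symplectic invariants in the image of inflation.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $n\ge1$. If $G$ is a finite group, $h^*(G)$
stands for $H^*(G,\F_p)$ modulo its nilradical. Throughout, $P$ is the
extraspecial group of order $p^{2n+1}$ and exponent $p$, $Z$ is its center,
and $E=P/Z$. Two subrings of $h^*(P)$ concern us. One is the image $\T$ of the
inflation $h^*(E)\to h^*(P)$, studied by Tezuka and Yagita \cite{TY}. The other
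is generated by the classes
\[
\ka_{n,r}=(-1)^{n-r}c_{p^n-p^r}(\rho),\qquad 0\le r\le n-1,
\]
where $\rho$ is a faithful irreducible complex representation of $P$.

For the analogous $2$--group, the corresponding Stiefel--Whitney classes are
all inflated, by the work of Quillen \cite{Q2}. For odd $p$, Green \cite{G}
showed that $\ka_{n,0}\notin\T$, and that all higher powers of $\ka_{n,0}$ lie
in $\T$ when $n=2$. Green and Leary \cite{GL} showed that $\ka_{n,0}^s\in\T$
for $s\ge2^n$, and Green and Minh \cite{GM} that $\ka_{n,r}^p\in\T$ for all $r$.
Minh \cite[Theorem 4.1]{M} completed these results:
\emph{$\prod_i\ka_{n,i}^{r_i}$ lies in $\T$ if and only if $r_0\ge2$ or all the
$r_i$ are divisible by $p$.}

Minh's proof is the only one we know of. It runs by induction on $n$, starting
from Leary's calculation \cite{L} for the group of order $p^3$. In one
direction it writes $\ka_{n,0}$ as a sum of transfers from maximal subgroups,
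using the formulae of \cite{GM}, and moves inflated classes out of these
transfers. In the other it restricts to a maximal subgroup and follows
certain coefficients through a second induction.

The aim of this paper is to prove the theorem directly
(Theorem~\ref{thm:main}). By Quillen's detection theorem, the question is
whether a given family of polynomials, one on each Lagrangian subspace of $E$,
comes from a polynomial on $E$. For each Lagrangian $L$, a determinant gives a
polynomial which vanishes on all the other Lagrangians and restricts on $L$ to
$\Delta^p$, where $\Delta$ is the Moore determinant. Since $\ka_{n,0}^2$
restricts to $\Delta^{2p-2}$ and $2p-2\ge p$, the case $r_0\ge2$ follows at
once. The converse rests on the fact that a binary form of degree $p-1$ cannot
take one and the same nonzero value at all nonzero points of $\F_p^2$.

Patching polynomials over the Lagrangians is the method of \cite{GL}. The
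determinant is the one familiar from linkage of complete intersections (see
Northcott \cite{N}); it may be seen as an $n$--variable version of the class
$\eta$ of \cite[Section 7]{GM}, which is obtained by dividing a relation by one
coordinate. The fact about binary forms is the reason why
$\ka_{1,0}\notin\T$. What we add is the use of these devices to obtain the
whole theorem for every $n$.

Section~\ref{sec:dickson} recalls what we need about Dickson invariants. In
Section~\ref{sec:classes} we construct the determinant. We also reprove there
the theorems of Tezuka--Yagita and of Green--Minh, which are needed only for
the $p$th powers, so that no result of \cite{G,GM,L,M,TY} is assumed.
Section~\ref{sec:subring} contains the proof of Minh's theorem, and in the last
section we deduce his description of the symplectic invariants in $\T$. The
norm and recursion formulae of \cite[Section 3]{M} are neither used nor
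reproved.

For an $\F_p$--vector space $W$ we write $S(W^*)$ for the algebra of polynomials
on $W$, and identify it with $h^*(W)$ by means of first Chern classes. The
restriction of $f\in S(W^*)$ to a subspace $U$ is written $f|_U$. As $n$ is
fixed, we abbreviate $\ka_{n,r}$ to $\ka_r$.

\section{Dickson and M\`ui invariants}
\label{sec:dickson}

Let $W$ be an $\F_p$--vector space of dimension $m\ge0$. The M\`ui invariant
$V(W,X)$ and the Dickson invariants $Q_s(W)\in S(W^*)$ are given by
\begin{equation}
\label{eq:mui}
V(W,X)=\prod_{\lambda\in W^*}(X+\lambda)
=\sum_{s=0}^m(-1)^{m-s}Q_s(W)X^{p^s}.
\end{equation}
Thus $Q_m(W)=1$, and we put $Q_{-1}(W)=0$. The Moore determinant is
\[
\Delta(t_1,\dots,t_m)=\det\bigl(t_j^{p^{i-1}}\bigr)_{1\le i,j\le m}.
\]
The following facts are classical; see Dickson \cite{D} or Benson
\cite[Chapter 8]{B}.

\begin{prop}
\label{prop:dickson}
\leavevmode
\begin{enumerate}
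\item $Q_0(W),\dots,Q_{m-1}(W)$ are algebraically independent and generate the
invariants of $GL(W)$ in $S(W^*)$.
\item If $t_1,\dots,t_m$ are $\F_p$--linearly independent elements of a field of
characteristic $p$, then $\Delta(t_1,\dots,t_m)\ne0$. If they form a basis of
$W^*$, then $Q_0(W)=\Delta(t_1,\dots,t_m)^{p-1}$.
\item Suppose that $W=U\oplus\F_pe$ with $e\neq0$, and write
$S(W^*)=S(U^*)[t]$, where $t$ is the coordinate along $e$. Then
\[
Q_s(W)=Q_{s-1}(U)^p+Q_s(U)V(U,t)^{p-1},\qquad 0\le s\le m-1.
\]
\end{enumerate}
\end{prop}

By \eqref{eq:mui} we have $V(U,t)\equiv\pm Q_0(U)t \pmod{t^2}$. So (iii) gives
\begin{equation}
\label{eq:jet}
Q_s(W)\equiv Q_{s-1}(U)^p+Q_s(U)\,Q_0(U)^{p-1}\,t^{p-1}\pmod{t^p}.
\end{equation}

\section{Characteristic classes and Lagrangian subspaces}
\label{sec:classes}

The commutator map of $P$ induces a nondegenerate alternating form $b$ on the
$2n$--dimensional space $E$. Let $\Lag$ be the set of its Lagrangians, that is,
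of its totally isotropic subspaces of dimension $n$. The maximal elementary
abelian subgroups of $P$ are the preimages $A_L$ of the $L\in\Lag$, and inflation
embeds $S(L^*)$ in $h^*(A_L)=S(A_L^*)$. Put $S=S(E^*)=h^*(E)$.

\begin{thm}[Quillen \cite{Q1}, Green--Leary {\cite[Proposition 7]{GL}}]
\label{thm:detect}
\leavevmode
\begin{enumerate}
\item The restriction map $h^*(P)\to\prod_{L\in\Lag}h^*(A_L)$ is injective.
\item $\Res^P_{A_L}(\ka_r)=Q_r(L)$ for $L\in\Lag$ and $0\le r\le n-1$.
\end{enumerate}
\end{thm}

Part (i) is Quillen's general detection theorem. Part (ii) is the Whitney sum
formula: the restriction of $\rho$ to $A_L$ is the sum of the linear characters
in a coset $\gamma+L^*$ of $A_L^*$, so its total Chern class is
$V(L,1+\gamma)=V(L,1)+V(L,\gamma)$, and the last term contributes only to
$c_{p^n}$.

In particular the $\ka_r$ are algebraically independent. For
$\Phi\in\F_p[X_0,\dots,X_{n-1}]$ write
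\[
\Phi(\ka)=\Phi(\ka_0,\dots,\ka_{n-1}),\qquad
\Phi_L=\Phi\bigl(Q_0(L),\dots,Q_{n-1}(L)\bigr).
\]
Since $\Inf(f)$ restricts to $f|_L$ on $A_L$, we obtain the following criterion.
No further group cohomology will be needed.

\begin{cor}
\label{cor:criterion}
An element $f\in S$ inflates to $\Phi(\ka)$ if and only if $f|_L=\Phi_L$ for
every $L\in\Lag$.
\end{cor}

A basis $x_1,\dots,x_n,y_1,\dots,y_n$ of $E^*$ is called a system of
\emph{symplectic coordinates} if $b=\sum_jx_j\wedge y_j$. Set
\[
z_i=\sum_{j=1}^n\bigl(x_jy_j^{p^i}-x_j^{p^i}y_j\bigr)\quad(i\ge1),
\qquad J=(z_1,\dots,z_n)\subset S.
\]
If $K$ is a field of characteristic $p$, and $F$ is the map of $E\otimes K$
induced by the $p$th power map of $K$, then $z_i(v)=b(v,F^iv)$ for
$v\in E\otimes K$. Hence the $z_i$ do not depend on the symplectic coordinates,
and they restrict to zero on every Lagrangian.

For each $L\in\Lag$ fix symplectic coordinates in which $L$ is given by
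$x_1=\dots=x_n=0$; we call them the coordinates \emph{adapted} to $L$. The kernel
of $S\to S(L^*)$ is then the prime ideal $\fp_L=(x_1,\dots,x_n)$, and
$S(L^*)=\F_p[y_1,\dots,y_n]$. Put $\Delta_L=\Delta(y_1,\dots,y_n)\in S(L^*)$.

\begin{lem}
\label{lem:det}
For each $L\in\Lag$ there is an element $g_L\in S$ such that
\[
g_L\,\fp_L\subset J,\qquad g_L|_L=\Delta_L^p,\qquad
g_L|_{L'}=0\ \text{ for all }L'\in\Lag,\ L'\ne L.
\]
\end{lem}

\begin{proof}
In the coordinates adapted to $L$ we have
\[
z_i=\sum_{j=1}^n\bigl(y_j^{p^i}-x_j^{p^i-1}y_j\bigr)x_j,\qquad 1\le i\le n.
\]
Let $g_L=\det\bigl(y_j^{p^i}-x_j^{p^i-1}y_j\bigr)_{1\le i,j\le n}$. By Cramer's
rule, $g_Lx_j\in J$ for all $j$. Setting $x_1=\dots=x_n=0$ gives
$g_L|_L=\det(y_j^{p^i})=\Delta_L^p$. If $L'\ne L$, then $x_j|_{L'}\ne0$ for some
$j$, whereas $(g_Lx_j)|_{L'}=0$; hence $g_L|_{L'}=0$.
\end{proof}

The next two results are known, and serve only to treat the $p$th powers. The
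first is proved by showing that $J$ is a generically reduced complete
intersection (see \cite{BC} for an account of this theorem), which
Lemma~\ref{lem:det} makes quick. For the second we use the differentiation
argument of Green and Minh.

\begin{thm}[Tezuka--Yagita \cite{TY}]
\label{thm:TY}
$J=\bigcap_{L\in\Lag}\fp_L$. In particular $z_{n+1}\in J$.
\end{thm}

\begin{proof}
We know that $J\subset\fp_L$ for all $L$. Let $\fq$ be any prime containing $J$,
let $K$ be the fraction field of $S/\fq$, and let $v\in E\otimes K$ be the point
whose coordinates are the images of the $x_j$ and $y_j$. Write
$v=\sum_{j=1}^me_j\otimes t_j$ with $m$ minimal, so that both the $e_j\in E$ and
the $t_j\in K$ are linearly independent over $\F_p$. Let $W\subset E$ be the span
of the $e_j$. As $\Delta(t_1,\dots,t_m)\ne0$, the vectors $v,Fv,\dots,F^{m-1}v$
form a basis of $W\otimes K$. Now
\[
b(F^iv,F^kv)=z_{k-i}(v)^{p^i}=0\qquad\text{for }0\le i<k\le n,
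\]
and a totally isotropic subspace has dimension at most $n$. So $m\le n$ and $W$ is
totally isotropic. Thus $W\subset L$ for some $L\in\Lag$, and $\fq\supset\fp_L$.

The minimal primes of $J$ are therefore the $\fp_L$, which have height $n$.
Macaulay's unmixedness theorem \cite[Theorems 17.6 and 17.7]{Mat} says that, in a
polynomial ring over a field, an ideal of height $n$ with $n$ generators has no
embedded primes. Hence $g=\sum_Lg_L$, which by Lemma~\ref{lem:det} lies in no
$\fp_L$, is not a zero divisor on $S/J$. By the same lemma,
$g\cdot\bigcap_L\fp_L\subset J$. So $\bigcap_L\fp_L\subset J$.
\end{proof}

\begin{thm}[Green--Minh {\cite[Proposition 6.4]{GM}}]
\label{thm:GM}
$\ka_r^p\in\T$ for $0\le r\le n-1$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:TY} there are $f_0,\dots,f_{n-1}\in S$ with
\[
z_{n+1}+\sum_{r=0}^{n-1}(-1)^{n-r}f_rz_{r+1}=0.
\]
Given $L\in\Lag$, pass to the adapted coordinates, apply $\partial/\partial x_j$
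and restrict to $L$. Since $\partial z_i/\partial x_j=y_j^{p^i}$ and $z_i|_L=0$,
we get
\[
y_j^{p^{n+1}}+\sum_{r=0}^{n-1}(-1)^{n-r}(f_r|_L)\,y_j^{p^{r+1}}=0,
\qquad 1\le j\le n.
\]
The equations $V(L,y_j)^p=0$ say that the $Q_r(L)^p$ satisfy the same linear
system as the $f_r|_L$. Its determinant is $\pm\Delta_L^p\ne0$, so
$f_r|_L=Q_r(L)^p$. By Corollary~\ref{cor:criterion}, $\Inf(f_r)=\ka_r^p$.
\end{proof}

\section{The intersection of the two subrings}
\label{sec:subring}

For a sequence $R=(r_0,\dots,r_{n-1})$ of non-negative integers, put
$\ka^R=\prod_i\ka_i^{r_i}$. We prove Minh's theorem in a form which covers linear
combinations of monomials as well.

\begin{thm}[Minh {\cite[Theorems 4.1 and 5.1]{M}}]
\label{thm:main}
In $h^*(P)$,
\begin{equation}
\label{eq:main}
\F_p[\ka_0,\dots,\ka_{n-1}]\cap\T
=\F_p[\ka_1^p,\dots,\ka_{n-1}^p]\ \oplus\ \ka_0^2\,\F_p[\ka_0,\dots,\ka_{n-1}].
\end{equation}
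In particular, the monomials $\ka^R$ which lie in $\T$ are precisely those for
which
\begin{itemize}
\item[$(R_1)$] $r_0\ge2$, or
\item[$(R_2)$] $r_0=0$ and $p$ divides $r_1,\dots,r_{n-1}$.
\end{itemize}
\end{thm}

The proof consists of two propositions.

\begin{prop}
\label{prop:if}
$\ka_0^2\,\Psi(\ka)\in\T$ for every $\Psi\in\F_p[X_0,\dots,X_{n-1}]$.
\end{prop}

\begin{proof}
For each $L\in\Lag$ choose $h_L\in S$ with $h_L|_L=\Delta_L^{p-2}\Psi_L$, and put
$f=\sum_Lg_Lh_L$. By Lemma~\ref{lem:det} and Proposition~\ref{prop:dickson}(ii),
\[
f|_L=\Delta_L^{2p-2}\,\Psi_L=Q_0(L)^2\,\Psi_L\qquad\text{for every }L\in\Lag.
\]
So $\Inf(f)=\ka_0^2\,\Psi(\ka)$ by Corollary~\ref{cor:criterion}.
\end{proof}

\begin{prop}
\label{prop:onlyif}
If $\Phi(\ka)\in\T$, then
$\dfrac{\partial\Phi}{\partial X_r}(0,X_1,\dots,X_{n-1})=0$ for $0\le r\le n-1$.
\end{prop}

\begin{proof}
Take symplectic coordinates. Let $U\subset E$ be the subspace
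$x_1=\dots=x_n=y_n=0$, and let $H$ be the plane on which all coordinates except
$x_n,y_n$ vanish. For every nonzero $e\in H$, the subspace $L=U\oplus\F_pe$ is
Lagrangian. Put $B=S(U^*)$ and write $S(L^*)=B[t]$, with $t$ the coordinate along
$e$. By Proposition~\ref{prop:dickson}(iii), the polynomial $\Phi_L\in B[t]$ is the
same for all $e$. Let $c\in B$ be its coefficient of $t^{p-1}$.

We claim that $c=0$. Let $f\in S$ inflate to $\Phi(\ka)$, and let $w(x_n,y_n)$ be
the part of $f|_{U\oplus H}\in B[x_n,y_n]$ which is homogeneous of degree $p-1$ in
$x_n,y_n$. If $e$ has coordinates $(\alpha,\beta)$, then restriction to $L$
substitutes $(\alpha t,\beta t)$ for $(x_n,y_n)$. Since $f|_L=\Phi_L$, we get
\[
w(\alpha,\beta)=c\qquad\text{for all nonzero }(\alpha,\beta)\in\F_p^2.
\]
The polynomial $w(1,Y)-c$ over the domain $B$ has degree less than $p$ and has $p$
roots, so it is zero. Hence $w=c\,x_n^{p-1}$, and $c=w(0,1)=0$.

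Now put $q_r=Q_r(U)$, so that $q_{-1}=0$ and $q_{n-1}=1$. By \eqref{eq:jet} and
Taylor's formula,
\[
0=c=q_0^{p-1}\sum_{r=0}^{n-1}q_r\,
\frac{\partial\Phi}{\partial X_r}\bigl(0,q_0^p,\dots,q_{n-2}^p\bigr).
\]
We have $q_0\ne0$. As $q_0,\dots,q_{n-2}$ are algebraically independent, the
elements $q_0,\dots,q_{n-2},1$ are linearly independent over
$\F_p[q_0^p,\dots,q_{n-2}^p]$. So each partial derivative in the sum vanishes at
$(0,q_0^p,\dots,q_{n-2}^p)$, and the algebraic independence of the $q_i^p$ gives the
result. (This includes the case $n=1$, where $U=0$, $q_0=1$ and $c=\Phi'(0)$.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The right hand side of \eqref{eq:main} lies in $\T$ by Theorem~\ref{thm:GM} and
Proposition~\ref{prop:if}. Conversely, let $\Phi(\ka)\in\T$ and write
\[
\Phi=\Phi_0+X_0\Phi_1+X_0^2\Psi,\qquad\Phi_0,\Phi_1\in\F_p[X_1,\dots,X_{n-1}].
\]
Proposition~\ref{prop:onlyif} with $r=0$ gives $\Phi_1=0$. With $r\ge1$ it gives
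$\partial\Phi_0/\partial X_r=0$, so $\Phi_0$ is a polynomial in
$X_1^p,\dots,X_{n-1}^p$. This proves \eqref{eq:main}. The directness of the sum and
the statement on monomials follow from the algebraic independence of the $\ka_r$.
\end{proof}

\section{Invariants of the symplectic group}
\label{sec:symplectic}

The group $Sp=Sp_{2n}(\F_p)$ of isometries of $(E,b)$ permutes $\Lag$, and so acts on
$\T=S/\bigcap_L\fp_L$. Minh obtains the following theorem from his result on monomials
and \cite[Proposition 21]{G}. We include the short deduction.

\begin{thm}[Minh {\cite[Theorem 5.1(ii)]{M}}]
\label{thm:inv}
The ring $\T^{Sp}$ is the ring \eqref{eq:main}. Consequently:
\begin{enumerate}
\item the $\ka^R$ with $R$ satisfying $(R_1)$ or $(R_2)$ form an $\F_p$--basis of
$\T^{Sp}$;
\item $\T^{Sp}$ is a free module over $\F_p[\ka_0^2,\ka_1^p,\dots,\ka_{n-1}^p]$, with
basis consisting of $1$ and of the $\ka^R$ such that $r_0\in\{2,3\}$,
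$0\le r_i\le p-1$ for $i\ge1$, and $R\ne(2,0,\dots,0)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Witt's theorem, every linear isomorphism $\tau\colon L\to L'$ between Lagrangians
extends to an element of $Sp$. So the class of $f\in S$ in $\T$ is invariant if and
only if $\tau^*(f|_{L'})=f|_L$ for all such $\tau$. By
Proposition~\ref{prop:dickson}(i), this means that there is a single polynomial $\Phi$
with $f|_L=\Phi_L$ for all $L$. By Corollary~\ref{cor:criterion},
$\T^{Sp}=\F_p[\ka_0,\dots,\ka_{n-1}]\cap\T$, and Theorem~\ref{thm:main} gives (i).
Each monomial in (i) is, in exactly one way, the product of an element listed in (ii)
and a monomial in $\ka_0^2,\ka_1^p,\dots,\ka_{n-1}^p$. This gives (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{B}
D.\,J. Benson, \emph{Polynomial invariants of finite groups}, London Math. Soc.
Lecture Note Ser. 190, Cambridge University Press (1993).

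\bibitem{BC}
D.\,J. Benson, J.\,F. Carlson, \emph{The cohomology of extraspecial groups},
Bull. London Math. Soc. 24 (1992) 209--235; correction, 25 (1993) 498.

\bibitem{D}
L.\,E. Dickson, \emph{A fundamental system of invariants of the general modular linear
group with a solution of the form problem}, Trans. Amer. Math. Soc. 12 (1911) 75--98.

\bibitem{G}
D.\,J. Green, \emph{Chern classes and the extraspecial $p$--group of order $p^5$ and
exponent $p$}, Comm. Algebra 26 (1998) 181--196.

\bibitem{GL}
D.\,J. Green, I.\,J. Leary, \emph{Chern classes and extraspecial groups},
Manuscripta Math. 88 (1995) 73--84; arXiv:0711.5013.

\bibitem{GM}
D.\,J. Green, P.\,A. Minh, \emph{Transfer and Chern classes for extraspecial
$p$--groups}, in: Group representations: cohomology, group actions and topology
(Seattle, 1996), Proc. Sympos. Pure Math. 63, Amer. Math. Soc. (1998);
arXiv:0809.2920.

\bibitem{L}
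I.\,J. Leary, \emph{The mod--$p$ cohomology rings of some $p$--groups},
Math. Proc. Cambridge Philos. Soc. 112 (1992) 63--75.

\bibitem{Mat}
H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press (1986).

\bibitem{M}
P.\,A. Minh, \emph{Evens norm, transfers and characteristic classes for extraspecial
$p$--groups}, Geom. Topol. Monogr. 11 (2007) 179--200; arXiv:0903.4973.

\bibitem{N}
D.\,G. Northcott, \emph{A homological investigation of a certain residual ideal},
Math. Ann. 150 (1963) 99--110.

\bibitem{Q1}
D. Quillen, \emph{The spectrum of an equivariant cohomology ring I},
Ann. of Math. 94 (1971) 549--572.

\bibitem{Q2}
D. Quillen, \emph{The mod $2$ cohomology rings of extra-special $2$--groups and the
spinor groups}, Math. Ann. 194 (1971) 197--212.

\bibitem{TY}
M. Tezuka, N. Yagita, \emph{The varieties of the mod $p$ cohomology rings of extra
special $p$--groups for an odd prime $p$}, Math. Proc. Cambridge Philos. Soc. 94
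(1983) 449--459.

\end{thebibliography}

\end{document}
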